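\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\st}{\mathrm{stretch}}

\title{A short proof of linear-time spectral sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that slightly dense graphs can be spectrally sparsified
in linear time. Given $0<\epsilon<1$ and a graph $G$ with $n$ vertices, $m$
edges and arbitrary positive weights, our algorithm finds a reweighted subgraph
$\tilde G$ with $O(n\log n/\epsilon^2)$ edges whose Laplacian satisfies
$$
  (1-\epsilon)L_G \preceq L_{\tilde G} \preceq (1+\epsilon)L_G .
$$
It takes $O(m+n\log^4 n\,(\log\log n)^5/\epsilon^2)$ time, which implies the
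three main bounds of Koutis, Levin and Peng. The algorithm repeats a single
step: sample edges uniformly, discard the sampled edges of large leverage,
build a low-stretch forest on the rest, and toss a coin for each edge of $G$
that has low stretch over this forest. The step is analyzed with the triangle
inequality for effective resistances and a union bound over forests.
\end{abstract}

\section{Introduction}

Many graph algorithms become faster when their input is first replaced by a
sparse graph that behaves like it. Bencz\'ur and Karger \cite{BK} showed how to
make such a replacement while preserving cuts, and Spielman and Teng \cite{ST04}
showed how to preserve the whole Laplacian quadratic form. Spielman and
Srivastava \cite{SS} then proved that $O(n\log n/\epsilon^2)$ edges, sampled
according to effective resistances, are enough. Their algorithm spends
polylogarithmic time on every edge of the input.

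Koutis, Levin and Peng \cite{KLP} proved that this overhead can be moved from
the edges to the vertices. Their main results (Theorems 6.6--6.8 there) produce
a sparsifier of the same size in time
\begin{equation}\label{eq:klp}
 O\Big(m+\frac{t_f^2s_f^3\,n\log^{10}n}{\epsilon^2}\Big),\quad
 O\Big(m+\frac{s_f^3\,n\log^{8}n}{\epsilon^2}\Big),\quad
 O\Big(\Big(m+\frac{s_f^2\,n\log^{5}n}{\epsilon^2}\Big)\log\log n\Big).
\end{equation}
The second bound is for unweighted graphs, and $s_f,t_f=O(\log\log n)$ are
overheads in the construction of low-stretch trees. Jindal, Kolev, Peng and
Sawlani \cite{JKPS} refined the method and obtained
$\widehat O(m+n\log^4 n/\epsilon^2)$, where $\widehat O$ hides $\log\log n$
factors on both terms. Both proofs first distort the input by scaling up a tree,
and then use sparsifiers of the distorted graphs to work their way back.

Is the distortion necessary? We show that it is not. Theorem~\ref{th:main}
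gives a sparsifier with $O(n\log n/\epsilon^2)$ edges in time\footnote{The
algorithms are randomized. The theorems hold with probability $1-O(1/n)$, which
is the guarantee in \cite{KLP}. Arithmetic on reals and drawing a uniform or
Gaussian number take unit time. We assume that $n$ exceeds a suitable constant.}
$$
  O(m+\ell^5\, n\log^4 n/\epsilon^2), \qquad\text{where } \ell=\log\log n .
$$
Since $\ell^5=O(\log n)$, this implies all three bounds in \eqref{eq:klp}, for
any $s_f,t_f\ge1$ and with no condition on the weights. We also recover the two
remaining sparsification bounds of \cite{KLP}, with $s_f=t_f=\ell$, in
Theorem~\ref{th:general} and Corollary~\ref{cor:mlogn}. The tools we quote are
listed in Section~\ref{sec:background}; the substantial ones are edge sampling,
low-stretch trees and a Laplacian solver, and \cite{KLP} quotes these too.

\subsection*{Applications in numerical algorithms}

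Sparsification is used in \cite{KLP} to precondition symmetric diagonally
dominant (SDD) systems and to approximate Fiedler vectors. These applications
depend only on the size, quality and cost of the sparsifier, so
Theorem~\ref{th:main} can be substituted in them. For constant $\epsilon$ the
sparsification step takes $O(m)$ time once $m\ge \ell^5 n\log^4 n$.

\section{Overview of our techniques}

\subsection{Brief background on linear-time sparsification}

The \emph{leverage} of an edge is its weight times its effective resistance.
Edges of leverage $O(\epsilon^2/\log n)$ can safely be deleted with probability
$1/2$, if the survivors are doubled. The average leverage is below $n/m$, so in
a dense graph most edges qualify. The difficulty is to recognize them in
constant time each.

The stretch of an edge over a spanning tree bounds its leverage and can be
computed in constant time. However, a low-stretch tree takes more than linear
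time to build, and the stretches it guarantees are larger than $1$, which is a
trivial bound on leverage. In \cite{KLP} the first obstacle is handled with a
linear-time maximum spanning tree, a cut sparsifier, and a description of
stretch through cuts. The second is handled by scaling up the tree, sparsifying
the scaled graph, building a new tree on that sparsifier, and comparing
stretches by a trace formula. The proof in \cite{JKPS} replaces the first part
by a fast construction of low-stretch subgraphs, and applies the second part
along a chain of scaled graphs.

\subsection{The main idea}

We remove each obstacle with a lemma whose proof takes a few lines.

\medskip
{\bf (a)} There are at most $n^n$ forests. Hence a forest that has low stretch
on most edges of a uniform sample of size $N\gg n\log n$ has low stretch on half
of the whole graph. It is therefore enough to build the forest on the sample.

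{\bf (b)} If the edges \emph{of the forest} have leverage at most $\alpha$, then
every edge has leverage at most $\alpha$ times its stretch. The sample is small,
so we can afford to estimate its resistances and to keep only edges of leverage
$O(n/N)$ before building the forest. Most sampled edges pass this test.

\medskip
Together these identify half of the edges as safe, and coin tosses remove a
constant fraction of the graph. After $O(\log\log n)$ rounds the graph is small
enough for the Spielman--Srivastava algorithm. None of the constructions in the
previous subsection is needed, apart from one ordinary low-stretch forest per
round.

\subsection{Sources of the ideas}

Bounding leverage by stretch is due to Koutis, Miller and Peng \cite{KMP10}. The
outer loop, which repeatedly subsamples edges certified to have small leverage,
follows Koutis and Xu \cite{KX}. Their certificates, like the recent ones of
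Baumann and Z\"ocklein \cite{BZ}, cost polylogarithmic time per edge. Cohen et
al.\ \cite{CLMMPS} showed that a uniform sample yields useful leverage bounds
for the whole input. Filtering edges through a forest built on a sample goes
back to Karger, Klein and Tarjan \cite{KKT}, and the counting in (a) is the
Occam's razor argument of learning theory \cite{BEHW}. Closest in spirit is the
path sparsifier algorithm of Jambulapati and Sidford \cite{JS}. It works on
unweighted graphs and reaches $O(m+n\,\mathrm{polylog}\,n)$ time by applying
expander decomposition to uniform samples. The triangle inequality for
resistances is used to bound sampling probabilities in \cite{KS,JKPS}, and
clusters of small resistance diameter are constructed in \cite{AALG,JSSTZ}. Our
contribution is the combination of (a) and (b), which we have not seen
elsewhere.

\section{Background on spectral graph theory and sparsification}
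\label{sec:background}

\subsection{Laplacians and electrical networks}

Let $G=(V,E,w)$ be a simple undirected graph with $n$ vertices, $m$ edges and
positive weights. All subgraphs have vertex set $V$, and they inherit the
weights unless we call them reweighted. For $e=(u,v)$ let $b_e=\chi_u-\chi_v$,
where $\chi_u$ is the indicator vector of $u$. The Laplacian is
$L_G=\sum_e w_eb_eb_e^T$, and $L_G^+$ is its pseudoinverse. We write
$A\preceq B$ when $B-A$ is positive semidefinite. A reweighted subgraph $H$ is a
{\bf $(1\pm\epsilon)$-sparsifier} of $G$ if
$(1-\epsilon)L_G\preceq L_H\preceq(1+\epsilon)L_G$.

The effective resistance is $R^G(u,v)=(\chi_u-\chi_v)^TL_G^+(\chi_u-\chi_v)$
when $u$ and $v$ are in the same component, and is infinite otherwise. The
{\bf leverage} of an edge $e$ is $w_eR^G(e)$. We use three classical facts
(see \cite{LP,KR}).
\begin{itemize}
\item \emph{Rayleigh's law:} $R^G(u,v)\le R^S(u,v)$ for every subgraph $S$ of $G$.
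\item \emph{Foster's theorem:} $\sum_{e\in E} w_eR^G(e)\le n-1$.
\item \emph{The triangle inequality:} $R^G(u,v)\le R^G(u,z)+R^G(z,v)$.
\end{itemize}

\subsection{Low-stretch forests and SDD solvers}

Let $T$ be a forest in $G$. If the endpoints of $e$ are joined by a path $P$ in
$T$, then $\st_T(e)=w_e\sum_{f\in P}1/w_f$. Otherwise $\st_T(e)=\infty$. All $m$
stretches can be computed in $O(m+n)$ time, from the distances to the roots and
one lowest common ancestor query per edge \cite{HT}. The next theorem is the
result of Abraham and Neiman, applied to each component with edge lengths
$1/w_e$.

\begin{theorem}[\cite{AN}]\label{th:tree}
There is a number $1\le\sigma=O(\ell\log n)$ such that, for any graph on $n$
vertices with $m$ edges, a spanning forest $T$ with
$\sum_e\st_T(e)\le\sigma m$ can be found in $O(n+\ell m\log n)$ time.
\end{theorem}

We use the solver of Koutis, Miller and Peng with these trees, and only at
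constant accuracy. It is a linear operator because it is a recursive Chebyshev
iteration, as analyzed in \cite{ST14}.

\begin{theorem}[\cite{KMP11}]\label{th:solver}
Let $L$ be the Laplacian of a connected graph with $m$ edges and at most $n$
vertices. In $O(\ell m\log n)$ time a randomized algorithm sets up a procedure
that runs in $O(\ell m\log n)$ time per input vector. With probability at least
$9/10$, this procedure applies a symmetric matrix $M$ with
$\frac12L^+\preceq M\preceq 2L^+$.
\end{theorem}

\subsection{Sampling for sparsification}

The Spielman--Srivastava theorem has the following form for independent
sampling. It is a consequence of the matrix Chernoff bound \cite{Tropp}.

\begin{theorem}[{\cite{SS}; see \cite[Lemma 4]{CLMMPS}}]\label{th:sample}
There is a constant $C\ge1$ with the following property. Let $0<\epsilon<1$, and
let $\min\{1,\,C\,w_eR^G(e)\ln n/\epsilon^2\}\le p_e\le1$ for every edge $e$.
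Keep each edge independently with probability $p_e$, with new weight $w_e/p_e$.
The result is a $(1\pm\epsilon)$-sparsifier of $G$ with probability at least
$1-n^{-2}$.
\end{theorem}

We also use the scalar Chernoff bounds. If $X$ is a sum of independent
indicators, then
\begin{equation}\label{eq:chernoff}
 \Pr[X\le a/2]\le e^{-a/8}\ \text{ if }\ \mathbb{E}X\ge a,
 \qquad
 \Pr[X\ge 2a]\le e^{-a/3}\ \text{ if }\ \mathbb{E}X\le a .
\end{equation}

\section{The general case: An $O(\ell m\log^2 n)$ time algorithm}
\label{sec:general}

This section describes the resistance estimator of \cite{SS}, together with the
observation of \cite{KLP} that a solver of constant accuracy suffices. We
include a proof so that no lemma of \cite{KLP} is assumed. From now on let
$\rho=\ell\log^2 n$.

\begin{lemma}\label{lem:estimate}
There is a constant $c\ge1$ such that, for any graph $H$ on $n$ vertices with
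$m_H$ edges, we can compute in $O(n+\rho m_H)$ time numbers $\hat R(e)$ that,
with probability at least $1-n^{-2}$, satisfy
$R^H(e)\le\hat R(e)\le c\,R^H(e)$ for all edges $e$ of $H$.
\end{lemma}

\begin{proof}
We process each component separately; let $L$ be its Laplacian. In one trial we
set up $M$ as in Theorem~\ref{th:solver}, draw independent standard Gaussians
$g_f$, compute $x=M\sum_f g_f\sqrt{w_f}\,b_f$, and record $(b_e^Tx)^2$ for each
edge $e$. Given $M$, the number $b_e^Tx$ is a centered Gaussian of variance
$b_e^TMLMb_e$.

Suppose that $\frac12L^+\preceq M\preceq2L^+$. Then $M$ vanishes on the kernel
of $L$, and the eigenvalues of $A=L^{1/2}ML^{1/2}$ on the image of $L$ lie in
$[\frac12,2]$. Thus $MLM=(L^+)^{1/2}A^2(L^+)^{1/2}$ lies between $\frac14L^+$
and $4L^+$, and the variance lies between $R^H(e)/4$ and $4R^H(e)$. A standard
Gaussian has absolute value in $[\frac1{10},3]$ with probability at least
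$9/10$. So the value recorded for $e$ lies in $[R^H(e)/400,\,36R^H(e)]$ with
probability at least $(9/10)^2>3/4$.

Run $k=\lceil48\ln n\rceil$ independent trials, and let $\hat R(e)$ be $400$
times the median value for $e$. By \eqref{eq:chernoff}, the probability that at
least half of these values miss the interval is at most $e^{-k/12}\le n^{-4}$. A
union bound over the edges gives the claim with $c=14400$. Over all components,
each trial takes $O(\ell m_H\log n)$ time.
\end{proof}

\begin{theorem}\label{th:general}
A $(1\pm\epsilon)$-sparsifier of $G$ with $O(n\log n/\epsilon^2)$ edges can be
computed in $O(n+\rho m)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:estimate} to $G$, and then Theorem~\ref{th:sample} with
$p_e=\min\{1,Cw_e\hat R(e)\ln n/\epsilon^2\}$. Foster's theorem gives
$\sum_ep_e\le cCn\ln n/\epsilon^2$, and \eqref{eq:chernoff} bounds the number of
edges kept.
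\end{proof}

\section{The linear-time algorithm}\label{sec:linear}

\subsection{Two lemmas on forests}

The first lemma lets us judge a forest on a sample. It holds for all forests at
once, so the forest may be chosen after the sample is seen.

\begin{lemma}\label{lem:count}
Fix $t>0$ and $100\,n\ln n\le N\le m$. Let $S$ contain each edge of $G$
independently with probability $N/m$. With probability $1-O(n^{-2})$, we have
$|S|\le2N$ and the following holds for every forest $T$ in $G$: if at most $N/4$
edges of $S$ have $\st_T(e)>t$, then at least $m/2$ edges of $G$ have
$\st_T(e)\le t$.
\end{lemma}

\begin{proof}
Fix $T$, and let $B$ be the set of edges of $G$ with $\st_T(e)>t$. If
$|B|>m/2$, then $|S\cap B|$ has mean at least $N/2$, so by \eqref{eq:chernoff}
it is at most $N/4$ with probability at most $e^{-N/16}$. A forest is determined
by rooting its trees and mapping each vertex to its parent, or to itself if it
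is a root. Hence there are at most $n^n$ forests, and the statement about
forests fails with probability at most $n^ne^{-N/16}\le n^{-5n}$. Also
$\Pr[|S|>2N]\le e^{-N/3}$ by \eqref{eq:chernoff}.
\end{proof}

The second lemma turns a large stretch bound into a small leverage bound.

\begin{lemma}\label{lem:path}
Let $T$ be a forest in $G$ whose edges all have leverage at most $\alpha$ in
$G$. Then every edge $e$ of $G$ has leverage at most $\alpha\cdot\st_T(e)$.
\end{lemma}

\begin{proof}
We may assume that $T$ has a path $P$ between the endpoints of $e$. By the
triangle inequality,
\[
  w_eR^G(e)\le w_e\sum_{f\in P}R^G(f)\le w_e\sum_{f\in P}\frac{\alpha}{w_f}
  =\alpha\cdot\st_T(e). \qedhere
\]
\end{proof}

\subsection{Removing a constant fraction of the edges}

For an accuracy $0<\delta<1$, define the sample size and the leverage threshold
by
\begin{equation}\label{eq:param}
  N=\frac{256\,c\,C\,\sigma\, n\ln n}{\delta^2},\qquad \alpha=\frac{8cn}{N}.
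\end{equation}
Here $\sigma$, $C$ and $c$ come from Theorem~\ref{th:tree},
Theorem~\ref{th:sample} and Lemma~\ref{lem:estimate}. Note that
$N\ge100\,n\ln n$.

\begin{algorithm}[H]
\caption{\textsc{Thin}}
\underline{Input:} A graph $G$ with $m\ge N$ edges, and the accuracy $\delta$.

\underline{Output:} A reweighted subgraph of $G$.
\begin{algorithmic}[1]
\STATE Form $S$ by taking each edge of $G$ independently with probability $N/m$.
\STATE Compute $\hat R$ for the graph $S$ by Lemma~\ref{lem:estimate}.
       Let $S'=\{f\in S: w_f\hat R(f)\le\alpha\}$.
\STATE Compute a spanning forest $T$ of $S'$ by Theorem~\ref{th:tree}.
\STATE For each edge $e$ of $G$ with $\st_T(e)\le16\sigma$, toss a fair coin and
       either delete $e$ or double its weight. Keep all other edges unchanged.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:thin}
With probability $1-O(n^{-2})$, \textsc{Thin} takes $O(m+\rho N)$ time and
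returns a $(1\pm\delta)$-sparsifier of $G$ with at most $7m/8$ edges.
\end{lemma}

\begin{proof}
Condition on Steps 1--3, and assume that the conclusions of
Lemma~\ref{lem:count} (with $t=16\sigma$) and Lemma~\ref{lem:estimate} (with
$H=S$) hold. Steps 1 and 4 take $O(m)$ time. Steps 2 and 3 take $O(\rho N)$
time, because $|S|\le2N$.

\emph{Approximation.} By Rayleigh's law, each edge $f$ of $T$ has
$w_fR^G(f)\le w_fR^S(f)\le w_f\hat R(f)\le\alpha$. By Lemma~\ref{lem:path},
every edge for which a coin is tossed has leverage at most
$16\sigma\alpha=\delta^2/(2C\ln n)$. So Theorem~\ref{th:sample} applies at
accuracy $\delta$, with $p_e=1/2$ for these edges and $p_e=1$ for the others.

\emph{Number of edges.} Foster's theorem for $S$ gives
$\sum_{f\in S}w_f\hat R(f)\le cn$, so $|S\setminus S'|\le cn/\alpha=N/8$. The
total stretch of $S'$ over $T$ is at most $2\sigma N$, so at most $N/8$ edges of
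$S'$ have stretch above $16\sigma$. In all, at most $N/4$ edges of $S$ have
stretch above $16\sigma$. By Lemma~\ref{lem:count}, Step 4 tosses at least $m/2$
coins. By \eqref{eq:chernoff} it deletes at least $m/8$ edges, except with
probability $e^{-m/32}\le n^{-2}$.
\end{proof}

\subsection{The $O(m)$ and $O(\ell m\log n)$ time algorithms}

It remains to repeat this step.

\begin{lemma}\label{lem:repeat}
Let $r\ge1$ be an integer, and let $N=O(r^2\ell\, n\log^2n/\epsilon^2)$ be given
by \eqref{eq:param} with $\delta=\epsilon/(2r)$. With probability $1-O(r/n^2)$,
we can compute in $O(m+r\rho N)$ time a $(1\pm\epsilon)$-sparsifier of $G$ with
at most $\max\{N,(7/8)^rm\}$ edges.
\end{lemma}

\begin{proof}
Replace the current graph by the output of \textsc{Thin} $r$ times, stopping
early if fewer than $N$ edges remain. By Lemma~\ref{lem:thin} the edge counts
decrease geometrically, which gives the size and the running time. The errors
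multiply, and we have $(1-\delta)^r\ge1-\epsilon/2$ and
$(1+\delta)^r\le e^{\epsilon/2}\le1+\epsilon$.
\end{proof}

Our main theorem follows by choosing $r$ so that the general algorithm becomes
affordable.

\begin{theorem}\label{th:main}
Let $G$ be a graph with arbitrary positive weights, and let $0<\epsilon<1$. With
probability $1-O(1/n)$, we can compute a $(1\pm\epsilon)$-sparsifier of $G$ with
$O(n\log n/\epsilon^2)$ edges in
$O(m+n\log^4n\,(\log\log n)^5/\epsilon^2)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:repeat} with accuracy $\epsilon/3$ and
$r=\lceil\log_{8/7}\rho\rceil=O(\ell)$. At most $\max\{N,m/\rho\}$ edges remain,
where $N=O(\ell^3n\log^2n/\epsilon^2)$. Apply Theorem~\ref{th:general} to this
graph with accuracy $\epsilon/3$, which takes $O(m+\rho N)$ time. The result is
a $(1\pm\epsilon)$-sparsifier of $G$, since $(1-\epsilon/3)^2\ge1-\epsilon$ and
$(1+\epsilon/3)^2\le1+\epsilon$. The total time is
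$O(m+r\rho N)=O(m+\ell^5n\log^4n/\epsilon^2)$.
\end{proof}

Using fewer rounds gives the intermediate trade-off of \cite[Theorem 5.1]{KLP}.

\begin{corollary}\label{cor:mlogn}
A $(1\pm\epsilon)$-sparsifier of $G$ with $O(\ell n\log^3n/\epsilon^2)$ edges
can be computed in $O(\ell m\log n)$ time.
\end{corollary}

\begin{proof}
Let $K=\ell n\log^3n/\epsilon^2$ and $y=m/K$. If $y\le2$, return $G$. If
$y\ge\log n$, use Theorem~\ref{th:main}, which then takes
$O(\ell^4m)=O(m\log n)$ time. Otherwise use Lemma~\ref{lem:repeat} with
$r=\lceil\log_{8/7}y\rceil=O(\ell)$. Then $(7/8)^rm\le K$ and
$N=O(r^2K/\log n)=O(K)$. Since $r^3=O(y)$, we also have
$r\rho N=O(r^3\ell K\log n)=O(\ell m\log n)$.
\end{proof}

\section{Final Remarks}

The four logarithms in Theorem~\ref{th:main} are easy to locate. One comes from
matrix concentration, one from the stretch of the forest, and two from
estimating resistances on the sample. We have not optimized the power of
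$\log\log n$. On the term $n\log^4n$ it is larger than the power stated in
\cite{JKPS}, while the term $m$ carries no such factor. Like \cite{KLP}, we rely
on a solver and on low-stretch trees, and we do not simplify either of them. It
would be interesting to know whether a cheaper test in Step 2 of \textsc{Thin}
can bring the density needed for linear time closer to $n\log n$.

\end{document}
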